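\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\sL{{\cal L}}
\def\sP{{\cal P}}
\def\ce{{\cal E}}
\def\cs{{\cal S}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\lam{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dv}{div}
\def\proof{{\noindent{\sc Proof.}~}}
\def\qed{{\hfill $\square$ \bigskip}}

\begin{document}
\title{A short proof of the central limit theorem for\\
symmetric Markov chains with unbounded range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bass and Kumagai that rescaled
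symmetric Markov chains on $\Z^d$, possibly of unbounded range, converge from
every starting point to a diffusion in divergence form. We show that the
resolvents converge in $L^2$, and then use a maximum principle on sets of
small volume to show that they converge uniformly. No heat kernel bounds,
exit time estimates, or H\"older estimates are needed.
\end{abstract}

\section{Introduction}

Let $Z^{(n)}$ be a continuous time symmetric Markov chain on $n^{-1}\Z^d$,
run at diffusive speed. Its jumps may be arbitrarily long, provided the
conductances are dominated by a fixed function with finite second moment.
Bass and Kumagai \cite[Theorem 6.1]{BK} built a matrix-valued function $a^n$
out of the conductances, and showed that if $a^n\to a$, then for every
starting point $Z^{(n)}$ converges in law to the diffusion generated by
\[ \sL u=\dv (a\nabla u). \]
Our aim is to give a short proof of this result, which is restated below as
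Theorem \ref{clt}.

The proof in \cite{BK}, following Stroock and Zheng \cite{SZ}, is by
compactness. Tightness comes from exit time estimates, which rest on the Nash
inequality and on off-diagonal heat kernel bounds for a truncated chain.
Equicontinuity of the semigroups comes from a H\"older estimate, which rests
on a weighted Poincar\'e inequality and on lower bounds for the killed heat
kernel. Bass, Kumagai and Uemura \cite{BKU} simplified the identification of
the limit and allowed it to have jumps, but kept these estimates.
The nonsymmetric extensions \cite{DK}, \cite{We} also go through exit time
and H\"older estimates, obtained in \cite{We} from a weak Harnack inequality.
For jump processes, \cite{CKK} avoids H\"older estimates by using Mosco
convergence and initial laws with a density. For a critical long range model
with a Brownian limit, Bou-Rabee and Dario \cite{BD} pass from $L^2$
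convergence to a fixed starting point by means of on- and off-diagonal heat
kernel bounds.

Our observation is that the chains need not be shown to have any regularity,
because they can borrow it from the limit. Let $u_n$ and $u$ be the
$1$-resolvents of the chain and of the diffusion, applied to the same
function. There are three steps.
\begin{enumerate}
\item A summation by parts shows that $u_n\to u$ in $L^2$.
\item Since $u$ is continuous, there is a Lipschitz function $h$ lying just
above $u$. By the first step, the set $A=\{u_n>h\}$ has small volume. A
maximum principle says that $u_n$ exceeds $h$ by at most a constant times
$|A|^{1/d}$. The constant depends on $h$ but not on $n$, and so $u_n\to u$
uniformly.
\item Uniform convergence of resolvents implies convergence in law,
tightness included, by the Trotter--Kurtz theorem.
\end{enumerate}

The ingredients are not new. The maximum principle is a lattice form of the
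truncation argument of De Giorgi and Stampacchia \cite{St}. Supremum bounds
are used to turn averaged estimates into uniform ones for the corrector in
random media; see \cite{FK} and \cite{ADS}, where Moser iteration is used.
Limi\'c \cite{Li} applied the same convergence criterion as in our third step
to a particular family of difference schemes, treating smooth coefficients
first. Routing long jumps along lattice paths comes from \cite{BK}, and the
use of step functions and of an exact telescoping identity from \cite{BKU}.
A vector field like the one in Lemma \ref{flux} appears in \cite{BD}. What we
add is the second step above, which takes the place of Sections 3 and 4 and
Proposition 6.2 of \cite{BK}. We do not recover the heat kernel estimates or
the Harnack inequalities of that paper.

Section 2 contains notation and assumptions. The maximum principle is in
Section 3 and the central limit theorem is in Section 4. As in \cite{BK}, the
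limiting diffusion is regarded there as a known object. Section 5 constructs
it directly, to show that the De Giorgi--Nash theory is not needed even for
this; a reader who accepts that the diffusion is a Feller process can omit
that section.

We write $c,c_1,c_2,\ldots$ for positive constants depending only on $d$ and
on the data in the assumptions. They never depend on $n$, and $c$ need not be
the same at each occurrence.

\section{Framework}

For each $n$ let $C^n_{xy}=C^n_{yx}\ge 0$, $x,y\in\Z^d$, be conductances,
with $C^n_{xx}=0$. Let $B(x,r)$ be the open Euclidean ball and
$e^1,\ldots,e^d$ the coordinate vectors. The following assumptions are those
of \cite{BK}, whose labels we keep. The constants and the function $\vp$ are
the same for all $n$.

\medskip
\noindent (A1) The sums $\sum_y C^n_{xy}$ are bounded above and below by
positive constants.

\medskip
\noindent (A2) There are $M_0\ge1$ and $\delta>0$ such that any nearest
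neighbors $x,y\in \Z^d$ are joined by a sequence $x=x_1,\ldots,x_N=y$ in
$B(x,M_0)\cap\Z^d$ with $C^n_{x_lx_{l+1}}\ge\delta$ for each $l<N$.

\medskip
\noindent (A3) $C^n_{xy}\le\vp(|x-y|)$, where $\vp:\N\to\R_+$ is decreasing,
$\vp(2i)\le c\vp(i)$, and $\sum_i i^{d+1}\vp(i)<\infty$. Here $\vp(r)$ means
$\vp([r])$.

\medskip
We will use only (A2) and the following consequence of (A3):
\begin{equation}\label{moment}
M:=\sum_{k\in\Z^d}|k|^2\psi(k)<\infty,\qquad\mbox{where }
\psi(k)=\sup_{n,x}C^n_{x,x+k}.
\end{equation}

Let $\cs_n=n^{-1}\Z^d$ and $[x]_n=(n^{-1}[nx_i])_{i=1}^d$. We identify a
function $v$ on $\cs_n$ with the step function $v([x]_n)$ on $\R^d$. Thus the
norms $\|\cdot\|_p$ and the inner product $(\cdot,\cdot)$ always refer to
Lebesgue measure, and a set $A\subset\cs_n$ has volume $|A|=n^{-d}\card A$.
The restriction to $\cs_n$ of a function $g$ on $\R^d$ is written $R_ng$.
For $k\in\Z^d$ put
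\[ D_kv(x)=n\big(v(x+k/n)-v(x)\big),\qquad
\nabla_nv=(D_{e^1}v,\ldots,D_{e^d}v), \]
and let $C_k(x)=C^n_{nx,nx+k}$ for $x\in\cs_n$. The dependence of $D_k$ and
$C_k$ on $n$ is suppressed.

Let $Z^{(n)}$ be the Markov chain on $\cs_n$ with Dirichlet form
\begin{equation}\label{form}
\ce_n(v,v)=n^{2-d}\sum_{x,y\in\cs_n}(v(y)-v(x))^2C^n_{nx,ny}
=\sum_{k\in\Z^d}\int C_k\,(D_kv)^2\,dx.
\end{equation}
This is (6.1) of \cite{BK}; see Remark \ref{normal} on the normalization.
The generator
\[ \sL_nu(x)=2n^2\sum_{y\in\cs_n}(u(y)-u(x))C^n_{nx,ny} \]
is a bounded operator on $L^2(\cs_n)$ and on $L^\infty(\cs_n)$. We have
$\ce_n(u,v)=-(\sL_nu,v)$ if $u,v\in L^2(\cs_n)$, and also if $u$ is bounded
and $v$ has finite support.

Assumption (A2) gives
\begin{equation}\label{coercive}
\|\nabla_nv\|_2^2\le c\,\ce_n(v,v).
\end{equation}
Indeed, let $N_0=\card(B(0,M_0)\cap\Z^d)$. Once its loops are erased, the
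sequence joining $x$ to $x+e^i$ has at most $N_0$ terms. By Cauchy--Schwarz,
any function $w$ on $\Z^d$ satisfies
\[ (w(x+e^i)-w(x))^2\le \frac{N_0}{\delta}
\sum_{y,z\in B(x,M_0)\cap\Z^d}(w(y)-w(z))^2C^n_{yz}. \]
Take $w=v(\cdot/n)$ and sum over $x$ and $i$. A given pair $(y,z)$ occurs at
most $dN_0$ times, and (\ref{coercive}) follows.

Finally, let $\sP(k)$ be the lattice path from $0$ to $k$ which makes $|k_1|$
steps parallel to $e^1$, then $|k_2|$ steps parallel to $e^2$, and so on.
Let $\Gamma_i(k)$ be the set of $z\in\Z^d$ such that $\sP(k)$ contains the
edge between $z$ and $z+e^i$. This set has $|k_i|$ elements. Telescoping
along the path,
\begin{equation}\label{telescope}
D_kv(x)=\sum_{i=1}^d\sgn k_i\sum_{z\in\Gamma_i(k)}D_{e^i}v(x+z/n),
\end{equation}
and in particular
\begin{equation}\label{shift}
\|D_kv\|_p\le c|k|\,\|\nabla_nv\|_p,\qquad 1\le p\le\infty.
\end{equation}

\section{A maximum principle}

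The next proposition is the main estimate of the paper.

\begin{propn}\label{maxp}
Let $u$ and $h$ be bounded functions on $\cs_n$, let $A=\{u>h\}$, and let
$K>0$. Suppose that $|A|\le1$, that $\sL_nu\ge-K$ on $A$, and that
$\|\nabla_nh\|_\infty\le K$. Then
\[ u\le h+cK|A|^{1/d}. \]
\end{propn}

We first need a standard Poincar\'e inequality. The proof by averaging over
translations follows Coulhon and Saloff-Coste \cite{CS}.

\begin{lem}\label{poincare}
If $v$ vanishes off a finite set $A\subset\cs_n$, then
$\|v\|_1\le c|A|^{1/d}\|\nabla_nv\|_1$.
\end{lem}

\proof Let $\ell$ be the smallest positive integer with
$\ell^d\ge2\card A$, and let $Q=\{0,\ldots,\ell-1\}^d$. Then
$|k|\le cn|A|^{1/d}$ for $k\in Q$. Given $x\in\cs_n$, at least half of the
$k\in Q$ satisfy $x+k/n\notin A$, and for these $|D_kv(x)|=n|v(x)|$. So by
(\ref{shift}),
\[ \frac n2\|v\|_1\le\ell^{-d}\sum_{k\in Q}\|D_kv\|_1
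\le cn|A|^{1/d}\|\nabla_nv\|_1. \]
\qed

\noindent{\sc Proof of Proposition \ref{maxp}.}
We may suppose $A$ is not empty. For $t\ge0$ let
\[ v=(u-h-t)^+,\qquad m(t)=|\{u-h>t\}|\le1. \]
Then $v$ vanishes off the finite set $A$. Since $s\mapsto(s-t)^+$ is
nondecreasing and has Lipschitz constant $1$, we have
$(D_kv)^2\le D_k(u-h)\,D_kv$. Therefore
\begin{align}
\ce_n(v,v)&\le-(\sL_nu,v)-\ce_n(h,v)\nonumber\\
&\le K\|v\|_1+\sum_k\psi(k)\|D_kh\|_\infty\|D_kv\|_1
\le cK\|\nabla_nv\|_1.\label{energy}
\end{align}
In the last inequality we used Lemma \ref{poincare} for the first term, and
(\ref{shift}) and (\ref{moment}) for the second.

The set where $\nabla_nv\ne0$ has volume at most $(d+1)m(t)$. By
Cauchy--Schwarz, (\ref{coercive}), and (\ref{energy}),
\[ \|\nabla_nv\|_1^2\le c\,m(t)\,\ce_n(v,v)\le cKm(t)\|\nabla_nv\|_1. \]
Hence $\|\nabla_nv\|_1\le cKm(t)$. Chebyshev's inequality and Lemma
\ref{poincare} now give
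\begin{equation}\label{levels}
s\,m(t+s)\le\|v\|_1\le c_1Km(t)^{1+1/d},\qquad s>0.
\end{equation}
Set $t_0=0$ and $t_{j+1}=t_j+2c_1K(2^{-j}|A|)^{1/d}$. By (\ref{levels}) and
induction, $m(t_j)\le2^{-j}|A|$. The $t_j$ increase to a limit
$t_\infty=c_2K|A|^{1/d}$, and so $m(t_\infty)=0$. This says that
$u-h\le t_\infty$ at every point of $\cs_n$.
\qed

\section{Central limit theorem}

Given $R>0$, define the matrix $a^n(x)$ by
\begin{equation}\label{defan}
a^n_{ij}(x)=\sum_{|k|\le nR}\ \sum_{z\in\Gamma_i(k)}C_k(x-z/n)\,k_j\sgn k_i.
\end{equation}
This is (6.3) of \cite{BK}: for $x\in\cs_n$, the points $y=x-z/n$ with
$z\in\Gamma_i(k)$ are exactly the points of $\cs_n$ for which
$y+n^{-1}\sP(k)$ contains the edge between $x$ and $x+e^i/n$. Note that
$|a^n_{ij}|\le M$. The last assumption is

\medskip
\noindent (A5) For some $R>0$, the $a^n$ converge uniformly on compact sets
to a continuous, symmetric, uniformly elliptic matrix-valued function $a$.

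\medskip
Let
\[ \ce_a(u,v)=\int_{\R^d}\nabla u\cdot a\nabla v\,dx,\qquad
u,v\in H^1(\R^d). \]
For $\lam>0$ and $f\in L^2$, let $U_\lam f$ be the unique $u\in H^1$ such that
\begin{equation}\label{weak}
\ce_a(u,g)+\lam(u,g)=(f,g),\qquad g\in C_c^\infty.
\end{equation}
We write $C_0$ for the continuous functions on $\R^d$ vanishing at infinity,
and $C_c$ for those with compact support. By a Feller process we mean a
conservative Markov process with paths in $D([0,\infty),\R^d)$ whose
transition operators form a strongly continuous semigroup on $C_0$.
The diffusion $\{Z_t,\P^x\}$ associated with $\ce_a$ is the Feller process
whose resolvent agrees with $U_\lam$ on $C_c$. Its existence and the
continuity of its paths are classical \cite{Na}, \cite{Ar}, and are proved
again in Section 5.

\begin{thm}\label{clt}
Assume (A1)--(A3) and (A5). Let $t_0>0$ and $x\in\R^d$, and let
$x_n\in\cs_n$ tend to $x$; for example, $x_n=[x]_n$.

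(a) The laws of $\{Z^{(n)}_t;0\le t\le t_0\}$ started at $x_n$ converge
weakly in $D([0,t_0],\R^d)$, and the limit is concentrated on
$C([0,t_0],\R^d)$.

(b) The limit is the $\P^x$-law of $\{Z_t;0\le t\le t_0\}$, where $Z$ is the
symmetric diffusion associated with $\ce_a$.
\end{thm}

Before giving the proof we establish a lemma and two propositions. The lemma
explains the form of (\ref{defan}).

\begin{lem}\label{flux}
Let $g\in C_c^\infty$ and $g_n=R_ng$. There are vector fields $J_n$,
converging in $L^2$ to $a\nabla g$, such that
\begin{equation}\label{parts}
\ce_n(g_n,v)=\int J_n\cdot\nabla_nv\,dx,\qquad v\in L^2(\cs_n).
\end{equation}
\end{lem}

\proof Define the $i$-th component of $J_n$ by
\[ (J_n)_i(x)=\sum_{k\in\Z^d}\sgn k_i\sum_{z\in\Gamma_i(k)}
C_k(x-z/n)\,D_kg_n(x-z/n). \]
The series converges absolutely in $L^2$ by (\ref{shift}) and
(\ref{moment}). To obtain (\ref{parts}), substitute (\ref{telescope}) into
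$\ce_n(g_n,v)=\sum_k\int C_k\,D_kg_n\,D_kv\,dx$ and translate each integral
by $z/n$.

Comparing with (\ref{defan}), we see that
\[ \|(J_n-a^n\nabla g)_i\|_2\le\sum_{k\in\Z^d}\psi(k)\sum_{z\in\Gamma_i(k)}
\big\|D_kg_n(\cdot-z/n)-1_{\{|k|\le nR\}}\,k\cdot\nabla g\big\|_2. \]
For fixed $k$ and $z$ the norm on the right tends to $0$ as $n\to\infty$,
because $g$ is smooth with compact support. By (\ref{shift}) it is at most
$|k|$ times a constant depending only on $g$. Since
$\card\Gamma_i(k)\le|k|$, the whole sum tends to $0$ by (\ref{moment}) and
dominated convergence. Finally, $a^n\nabla g\to a\nabla g$ in $L^2$ by (A5).
\qed

For $f\in C_0$ we now write
\[ f_n=R_nf,\qquad u_n=(1-\sL_n)^{-1}f_n,\qquad u=U_1f. \]
These are resolvents of Markov processes, so $\|u_n\|_\infty$ and
$\|u\|_\infty$ are at most $\|f\|_\infty$. The proof of the next proposition
is the usual energy argument; cf.\ \cite{Mo}.

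\begin{propn}\label{l2}
If $f\in C_c$, then $\|u_n-u\|_2\to0$.
\end{propn}

\proof Let $\ce_n^1=\ce_n+(\cdot,\cdot)$ and $\ce_a^1=\ce_a+(\cdot,\cdot)$.
We have $f_n\to f$ in $L^2$ and
\begin{equation}\label{weakn}
\ce_n^1(u_n,v)=(f_n,v),\qquad v\in L^2(\cs_n).
\end{equation}
Taking $v=u_n$ and using (\ref{coercive}) shows that $u_n$ and $\nabla_nu_n$
are bounded in $L^2$. Suppose that along a subsequence they converge weakly
to $w$ and $G$. Let $g\in C_c^\infty$ and $g_n=R_ng$. Passing to the limit in
$(D_{e^i}u_n,g)=(u_n,D_{-e^i}g)$ gives $(G_i,g)=-(w,\partial_ig)$. Thus
$w\in H^1$ and $G=\nabla w$. Next take $v=g_n$ in (\ref{weakn}). By Lemma
\ref{flux} we obtain $\ce_a^1(w,g)=(f,g)$ in the limit, so $w=u$. Hence the
whole sequence $u_n$ converges weakly to $u$.

Since $\nabla_ng_n\to\nabla g$ in $L^2$, Lemma \ref{flux} also gives
$\ce^1_n(g_n,g_n)\to\ce^1_a(g,g)$. Therefore
\begin{align*}
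\|u_n-g_n\|_2^2&\le\ce_n^1(u_n-g_n,u_n-g_n)
=(f_n,u_n-2g_n)+\ce_n^1(g_n,g_n)\\
&\longrightarrow(f,u-2g)+\ce_a^1(g,g)=\ce_a^1(u-g,u-g).
\end{align*}
It follows that $\limsup_n\|u_n-u\|_2\le2\,\ce_a^1(u-g,u-g)^{1/2}$. The right
hand side can be made arbitrarily small, because $C_c^\infty$ is dense in
$H^1$.
\qed

\begin{propn}\label{unif}
If $f\in C_0$, then $\|u_n-u\|_\infty\to0$.
\end{propn}

\proof The resolvents are contractions in the supremum norm, so we may
suppose $f\in C_c$. Let $\eps>0$. Since $u\in C_0$, we can choose
$g\in C_c^\infty$ with $\|u-g\|_\infty<\eps$. Put $h_n=R_ng+2\eps$. For large
$n$,
\[ u+\eps\le h_n\le u+3\eps\qquad\mbox{on }\R^d. \]
By Chebyshev's inequality and Proposition \ref{l2}, the set
$A_n=\{u_n>h_n\}$ satisfies
\[ |A_n|\le\eps^{-2}\|u_n-u\|_2^2\to0. \]
Both $\sL_nu_n=u_n-f_n$ and $\nabla_nh_n$ are bounded by a number $K$ that
depends on $f$ and $g$ but not on $n$. So for large $n$, Proposition
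\ref{maxp} gives
\[ u_n\le h_n+cK|A_n|^{1/d}\le u+4\eps. \]
Replacing $f$ by $-f$ gives $u_n\ge u-4\eps$ for large $n$.
\qed

\noindent{\sc Proof of Theorem \ref{clt}.}
We use the Trotter--Kurtz theorem \cite[Theorems 1.6.1 and 4.2.11]{EK}, which
in our setting reads as follows. Let $Z$ be a Feller process on $\R^d$ with
generator $\sL$ on $C_0$, and let $Z^{(n)}$ be Markov chains on $\cs_n$ with
bounded generators $\sL_n$. Suppose that for each $u$ in the domain of $\sL$
there are bounded functions $u_n$ on $\cs_n$ with
\begin{equation}\label{TK}
\sup_{\cs_n}|u_n-u|\to0,\qquad\sup_{\cs_n}|\sL_nu_n-\sL u|\to0.
\end{equation}
If $x_n\to x$, then $Z^{(n)}$ started at $x_n$ converges in law in
$D([0,\infty),\R^d)$ to $Z$ started at $x$.

Every $u$ in the domain of $\sL$ has the form $U_1f$ with $f\in C_0$. With
$u_n$ as above we have $\sL_nu_n=u_n-f_n$ and $\sL u=u-f$, so (\ref{TK})
follows from Proposition \ref{unif}. The paths of $Z$ are continuous, and the
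restriction map from $D([0,\infty),\R^d)$ to $D([0,t_0],\R^d)$ is continuous
at each continuous path. This proves (a) and (b).
\qed

\begin{rem}\label{normal}
{\rm If $Y^{(n)}$ is the chain on $\Z^d$ with jump rates $C^n_{xy}$, then the
process with form (\ref{form}) is $Z^{(n)}_t=n^{-1}Y^{(n)}_{2n^2t}$.
Equivalently, Theorem \ref{clt} says that $n^{-1}Y^{(n)}_{n^2t}$ converges to
the diffusion associated with $\frac12\ce_a$. The arXiv version of \cite{BK}
displays the rescaled chain as $Y^{(n)}_{nt}/\sqrt n$, but its state space,
Dirichlet form, starting point and matrix $a^n$ are those used here. The
choice of mesh is immaterial. Our proof is unchanged if $1/n$ is replaced
throughout by $1/\sqrt n$, or by any positive sequence tending to $0$.}
\end{rem}

\begin{rem}\label{meas}
{\rm The convergence in (A5) was used only in the last line of the proof of
Lemma \ref{flux}. Since the $a^n$ are uniformly bounded, local convergence in
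$L^1$ is enough there. The continuity of $a$ has not been used at all. By
\cite{Na} and \cite{Ar}, the diffusion is a Feller process with continuous
paths whenever $a$ is measurable, bounded, symmetric and uniformly elliptic.
If one quotes this, the same proof gives Theorem \ref{clt} for such $a$ when
$a^n\to a$ locally in $L^1$, which is the type of hypothesis used in
\cite{BKU}.}
\end{rem}

\section{The limit process}

In this section we prove the classical facts about $Z$ quoted before Theorem
\ref{clt}. When $a$ is continuous they follow from the same maximum principle
and Liouville's theorem, by a standard blow-up argument.

\begin{propn}\label{feller}
Under the assumptions of Theorem \ref{clt}, there is a Feller process whose
resolvent agrees with $U_\lam$ on $C_c$, and its paths are continuous.
\end{propn}

\proof Since $\ce_a$ is a Dirichlet form, the operators $U_\lam$ on $L^2$
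preserve positivity and satisfy the resolvent equation and
$\|\lam U_\lam f\|_\infty\le\|f\|_\infty$; see \cite[Theorem 1.4.1]{FOT}.
Below, $\sL u=\dv(a\nabla u)$ is taken in the weak sense.

\medskip
{\it Step 1.} Proposition \ref{maxp} holds almost everywhere on $\R^d$, with
$\sL$ and $\nabla$ in place of $\sL_n$ and $\nabla_n$, for bounded
$u\in H^1$ with $\sL u\in L^2$ and bounded Lipschitz $h$. To see this, note
that $v=(u-h-t)^+$ lies in $H^1\cap W^{1,1}$ and that
$\nabla v=1_{\{v>0\}}\nabla(u-h)$. Lemma \ref{poincare} holds for $v$, by
averaging $\|v(\cdot+y)-v\|_1\le|y|\,\|\nabla v\|_1$ over $y$ in a cube of
volume $2m(t)$ centered at $0$. In place of (\ref{energy}) we have
\[ \ce_a(v,v)=-(\sL u,v)-\int\nabla h\cdot a\nabla v\,dx
\le cK\|\nabla v\|_1. \]
Ellipticity replaces (\ref{coercive}), and the rest of the proof is the same.
The constant depends only on $d$ and on the upper and lower bounds for $a$,
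so it also serves for each $a(r\,\cdot)$, $r>0$.

\medskip
{\it Step 2.} Let $f\in L^2\cap L^\infty$ and $u=U_\lam f$, so that $u$ and
$\sL u=\lam u-f$ are bounded. We show that $u$ has a continuous version. Fix
$x_0$, and for $0<r\le1$ let $w_r(x)=u(x_0+rx)$. Then
\[ \dv\big(a(x_0+r\,\cdot)\nabla w_r\big)=r^2(\sL u)(x_0+r\,\cdot). \]
Testing against $\eta^2w_r$ with $\eta\in C_c^\infty$ shows that the $w_r$
are bounded in $H^1$ on each ball. By Rellich's theorem, along some sequence
$r\to0$ they converge on each ball, weakly in $H^1$ and strongly in $L^2$.
Since $a$ is continuous, the limit $w$ is a bounded solution of
$\dv(a(x_0)\nabla w)=0$ on $\R^d$. After a linear change of variables $w$ is
harmonic, so it equals a constant $b$, and $|b|\le\|u\|_\infty$.

Let $\eps>0$ and apply Step 1 to $w_r$ and
\[ h(x)=b+\eps+2\|u\|_\infty\big((|x|-1)^+\wedge1\big), \]
with $K$ independent of $r$. Up to a null set, $\{w_r>h\}$ is contained in
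$B(0,2)\cap\{w_r>b+\eps\}$, whose volume tends to $0$ along the sequence. So
for small $r$ in the sequence, $u\le b+2\eps$ a.e.\ on $B(x_0,r)$. In the
same way $u\ge b-2\eps$ a.e.\ there. Thus the essential oscillation of $u$ is
zero at every point, and $u$ has a continuous version.

\medskip
{\it Step 3.} For the same $u$, take $h(x)=\eps+(\rho-|x|)^+$. The sets
$\{u>h\}$ have finite volume because $u\in L^2$, and they decrease to the
empty set as $\rho\to\infty$. By Step 1, if $\rho$ is large then
$u\le2\eps$ outside $B(0,\rho)$. The same applies to $-u$, so $u\in C_0$.
Hence $U_\lam$ maps $L^2\cap C_0$ into itself and extends by continuity to
$C_0$.

\medskip
{\it Step 4.} Let $g\in C_c^\infty$ and $u=\lam U_\lam g$. Then
$\sL u=\lam(u-g)$, and testing against $u-g$ gives
\[ \lam\|u-g\|_2^2=\ce_a(u,g)-\ce_a(u,u)\le\ce_a(g,g). \]
So the set $\{u>g+\eps\}$ has volume at most $\ce_a(g,g)/(\lam\eps^2)$, and
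$\sL u\ge0$ on it. Applying Step 1 with $h=g+\eps$, and then replacing $g$ by
$-g$, we obtain
\begin{equation}\label{strong}
\|\lam U_\lam g-g\|_\infty\to0\qquad\mbox{as }\lam\to\infty,
\end{equation}
uniformly over all coefficients with the same bounds as $a$. By the
Hille--Yosida theorem, $U_\lam$ is therefore the resolvent of a strongly
continuous positive contraction semigroup on $C_0$.

Now use (\ref{strong}) with coefficient $a(r\,\cdot)$ and $\lam=r^2$. After
scaling, it says that $\|U_1[g(\cdot/r)]-g(\cdot/r)\|_\infty\to0$ as
$r\to\infty$. If we choose $0\le g\le1$ with $g(0)=1$, this shows that the
kernel of $U_1$ has total mass $1$ at every point. So the semigroup is
conservative, and it is the semigroup of a Feller process $Z$
\cite[Theorem 4.2.7]{EK}.

\medskip
{\it Step 5.} The convergence in $D([0,\infty),\R^d)$ proved in Section 4 did
not use the continuity of the paths of $Z$, so we may deduce the latter as in
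\cite{BK}. The rate at which $Z^{(n)}$ makes jumps longer than $\eps$ is at
most
\[ 2n^2\sum_{|k|>\eps n}\psi(k)\le2\eps^{-2}\sum_{|k|>\eps n}|k|^2\psi(k), \]
which tends to $0$ by (\ref{moment}). The paths having such a jump during
$(0,t_0)$ form an open subset of $D([0,\infty),\R^d)$, and this set therefore
has probability $0$ for $Z$. Since $\eps$ and $t_0$ are arbitrary, the paths
of $Z$ are continuous.
\qed

\end{document}
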